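# Two branches of gravitating Skyrmions and hairy black holes, and the critical coupling at large baryon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric solutions of the Einstein–Skyrme equations with gravitational coupling $\alpha$ and baryon number $B$. Computations of Bizoń and Chmaj from 1992 indicate that such solutions come in pairs, which disappear at a critical coupling or a critical horizon radius. For every $B$ we prove that there are two solitons below a critical coupling $\alpha_B$, and two hairy black holes below a critical radius. For $B=1$ we identify the limits of the solitons as $\alpha\to0$: a flat Skyrmion and a Bartnik–McKinnon soliton. We also show that $\alpha_B$, and the largest coupling that admits any soliton, are both asymptotic to an explicit multiple of $1/(B^2\log B)$.

**Keywords:** Einstein–Skyrme equations, gravitating solitons, hairy black holes, critical coupling, shooting, averaging.

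**Contents**

1. Introduction
2. Preliminaries
3. Behavior as $\alpha\to0$
4. Compactness
5. Application to solitons and black holes
6. Proof of Theorem 1.5

## 1. Introduction

This paper concerns static, spherically symmetric solutions of the Einstein–Skyrme equations. For a metric $-A^2N\,dt^2+N^{-1}dr^2+r^2d\Omega^2$ with $N=1-2m/r$ and a hedgehog field with profile $F(r)$, they read

$$
(*)_\alpha\quad
\begin{cases}
m'=\alpha(T+V),\qquad A'=\dfrac{2\alpha AT}{rN},\\[2mm]
\big(AN(r^2+2\sin^2F)F'\big)'=A\sin2F\Big(1+NF'^2+\dfrac{\sin^2F}{r^2}\Big),
\end{cases}
$$

where $\alpha\ge0$ is the dimensionless gravitational coupling and

$$T=\tfrac12N(r^2+2\sin^2F)F'^2,\qquad V=\sin^2F+\frac{\sin^4F}{2r^2}.$$

Let $B\ge1$ be an integer. We consider solutions with $A>0$ such that $F\to B\pi$, $m\to M<\infty$ and $A\to1$ as $r\to\infty$. Such a solution is

- a *$B$-soliton* if it is smooth on $[0,\infty)$, $F(0)=0$, $m=O(r^3)$ and $N>0$;
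- a *$B$-black hole* of radius $r_h>0$ if it is smooth on $[r_h,\infty)$, $N(r_h)=0<N'(r_h)$, $N>0$ for $r>r_h$, and $|F(r_h)|\le\pi/2$.

It is *monotone* if $F'>0$ in the interior of its domain.

These solutions were found numerically by Luckock–Moss [9] on a Schwarzschild background, and by Glendenning–Kodama–Klinkhamer [7] and Droz–Heusler–Straumann [6] for the coupled system. The black holes are among the first counterexamples to the no-hair conjecture; see the survey of Volkov–Gal'tsov [12]. Bizoń–Chmaj [4] discovered that there are two branches, which merge at a critical coupling or at a critical radius. As $\alpha\to0$, one soliton branch tends to the flat Skyrmion. The other shrinks to the Einstein–Yang–Mills soliton of Bartnik–McKinnon [1].

Rigorous theories exist for the two limit problems. We refer to McLeod–Troy [10] and Jeong [8] for $\alpha=0$, and to Smoller–Wasserman–Yau–McLeod [11] and Breitenlohner–Forgács–Maison [5] for the Einstein–Yang–Mills equations. To our knowledge, the picture of [4] for $(*)_\alpha$ has not been proved, and recent applications such as [2] still obtain the critical coupling by numerical continuation.

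### 1.1. Main results

Set

$$\bar g(r)=\frac1\pi\int_0^\pi\sqrt{r^2+2\sin^2\varphi}\,d\varphi,\qquad \Gamma=\int_0^\infty\frac{dr}{\bar g(r)^2}.$$

**Theorem 1.1 (Solitons).** *For every $B\ge1$ there is $\alpha_B>0$ with the following properties.*

*(i) If $0<\alpha<\alpha_B$, there are at least two monotone $B$-solitons.*

*(ii) If $\alpha=\alpha_B$, there is at least one.*

*(iii) Let $\bar\alpha_B$ be the supremum of the couplings that admit a $B$-soliton, monotone or not. Then $\alpha_B\le\bar\alpha_B\le2$ and*

$$\lim_{B\to\infty}\alpha_B\,B^2\log B=\lim_{B\to\infty}\bar\alpha_B\,B^2\log B=\frac{4\Gamma^2}{\pi^4}.$$

**Theorem 1.2 (Black holes).** *Let $B\ge1$ and $0<\alpha<\alpha_B$. There is $r_B(\alpha)>0$ such that there are at least two monotone $B$-black holes of each radius $r_h\in(0,r_B(\alpha))$, and at least one of radius $r_B(\alpha)$. No $B$-black hole exists if $\alpha\ge2$ or $r_h\ge2$.*

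**Theorem 1.3 (Weak coupling).** *For $B=1$, the two solitons $F_-,F_+$ of Theorem 1.1 can be chosen so that every sequence $\alpha\to0$ has a subsequence along which, locally uniformly,*

*(i) $F_-$ converges to a monotone $1$-soliton of $(*)_0$;*

*(ii) $(\cos F_+,N_+)(\sqrt\alpha\,r)$ converges to a regular, asymptotically flat Einstein–Yang–Mills solution $(w,N)(r)$, with $w$ decreasing from $1$ to $-1$.*

**Remark 1.4.** (i) Computations for small $B$ suggested a critical coupling proportional to $B^{-2}$ [4]. Theorem 1.1 shows that this law misses a logarithm. The logarithm comes from the redshift accumulated over the range $\sqrt\alpha\ll r\ll1$.

(ii) We do not prove that there are exactly two monotone solutions, or that $\alpha_B=\bar\alpha_B$ for a fixed $B$. We do not discuss stability.

### 1.2. General theory

Solutions that are regular at the center are parametrized by $b=F'(0)$, and solutions with a horizon by $r_h$ and $F_h=F(r_h)$; see Section 2.2. Put

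$$\mathcal P_0=\{(\alpha,b):\alpha\ge0,\ b>0\},$$

$$\mathcal P_1=\{(\alpha,r_h,F_h):\alpha\ge0,\ r_h>0,\ 0<F_h<\pi/2,\ 2\alpha V(r_h,F_h)<1\}.$$

We call $b$ or $F_h$ the *shooting value*. For $p$ in either set, follow the solution outward as long as $N>0$ and $F'>0$. This is its *admissible part*. Define

$$\omega(p)=\sup\{F(r):r\text{ in the admissible part}\},\qquad \mathcal O_B=\{p:\omega(p)>B\pi\}.$$

Our existence results rest on two theorems about the function $\omega$.

**Theorem 1.5.** *In $\mathcal P_0$, respectively $\mathcal P_1$, the set $\mathcal O_B$ is open. Each of its boundary points is a monotone $B$-soliton, respectively a monotone $B$-black hole.*

**Theorem 1.6.** *Let $\Lambda=(\alpha\log(1/\alpha))^{-1/2}$ and $K=\bar g(0)\Gamma=2\sqrt2\,\Gamma/\pi$.*

*(i) As $\alpha\to0^+$ we have $\sup_{b>0}\omega(\alpha,b)\ge(K-o(1))\Lambda$.*

*(ii) Every $B$-soliton with $\alpha>0$ satisfies $B\le C\alpha^{-1/2}$ with an absolute constant $C$. It also satisfies $B\pi\le(K+o(1))\Lambda$, uniformly as $\alpha\to0^+$.*

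Theorem 1.5 is a shooting argument of the kind used in [3, 5, 10]. The variables $\tau,n,\kappa$ below and the bound $\kappa+n\le2$ are adapted from [5].

Section 2 collects the local theory and the monotone quantities. Section 3 proves Theorem 1.6, and Section 4 gives compactness of $\mathcal O_B$. We deduce Theorems 1.1–1.3 in Section 5 and prove Theorem 1.5 in Section 6.

## 2. Preliminaries

### 2.1. An autonomous system

Where $N>0$, put $n=\sqrt N$ and define $\tau$ by $dr=rn\,d\tau$. A dot denotes $d/d\tau$. We write

$$s=\sin F,\quad c=\cos F,\quad x=s/r,\quad q=1+2x^2,\quad\theta=2x^2/q\in[0,1),$$

$$v=\dot F,\quad\kappa=\frac{d}{d\tau}\log(rAn),\quad\nu=\kappa-n,\quad H=T-V.$$

Then $T=\frac12qv^2$, and $(*)_\alpha$ is equivalent to

$$
\begin{aligned}
&\dot r=rn,\qquad 2\dot n=1-n^2-2\alpha(T+V),\qquad \dot\kappa=1-\kappa^2-2\alpha s^2+2\alpha x^2v^2,\\
&(qv)^{\cdot}+\kappa qv=2sc\,(1+x^2+v^2/r^2),
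\end{aligned}\tag{2.1}
$$

together with the constraint

$$2\kappa n=1+n^2+2\alpha H.\tag{2.2}$$

System (2.1) is regular at $n=0$. Along its solutions, the difference $\mathcal C$ of the two sides of (2.2) obeys $\dot{\mathcal C}=-(\kappa+n)\mathcal C$. Where $s\ne0$, the last equation in (2.1) reads

$$\dot v=(2n\theta-\kappa)v+(2-\theta)sc-\theta cv^2/s.\tag{2.3}$$

Direct differentiation, using (2.2), gives

$$\dot n=\nu n-2\alpha T=1-2\alpha V-\kappa n,\tag{2.4}$$

$$\dot\nu+\kappa\nu=\alpha(2x^2v^2+s^4/r^2),\qquad(\kappa+n)^{\cdot}\le1-\tfrac14(\kappa+n)^2,\tag{2.5}$$

$$\dot H=-nv^2-2\nu T+ns^4/r^2.\tag{2.6}$$

The basic energy is

$$h=H+\frac1{2r^2}=T-s^2+\frac{1-s^4}{2r^2},\qquad \dot h=-nv^2-2\nu T-n\frac{1-s^4}{r^2}.\tag{2.7}$$

### 2.2. Local solutions

We use the following standard result; see [5, Proposition 1].

**Lemma 2.1.** *Let $D$ be a constant diagonal matrix with positive entries. Let $f_1,f_2$ be analytic near $(0,a,0)$ and depend analytically on parameters. Then*

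$$ty'=tf_1(t,y,w),\qquad tw'=-Dw+tf_2(t,y,w)$$

*has exactly one local solution with $(y,w)\to(a,0)$ as $t\to0^+$. It is analytic at $t=0$ and depends continuously on $a$ and the parameters.*

**a) The center.** Put $X=F/r$, $Y=F'$ and $\mu=m/r^3$. Then $rX'=Y-X$ and

$$
\begin{aligned}
(1+2X^2)\,rY'&=-2(1+X^2+XY)(Y-X)+O(r^2),\\
r\mu'&=-3\mu+\alpha\big(\tfrac12(1+2X^2)Y^2+X^2+\tfrac12X^4\big)+O(r^2).
\end{aligned}\tag{2.8}
$$

The remainders are $r^2$ times analytic functions of $(r^2,X,Y,\mu)$. Lemma 2.1 applies with

$$y=X,\qquad w=\big((Y-X)/r,\ \mu-\tfrac\alpha2(X^2+X^4)\big),\qquad D=\mathrm{diag}(4,3).$$

For each $b\in\mathbb R$ it gives a solution with $F'(0)=b$. By uniqueness $F$ and $m$ are odd. We call it a *regular orbit*. As $\tau\to-\infty$ we have $n,\kappa\to1$ and $H\to0$.

**b) The horizon.** Apply Lemma 2.1 to (2.1) at $\tau=0$, with $y=(r,F,n)$, $a=(r_h,F_h,0)$, $w=(v,\kappa-1/\tau)$ and $D=\mathrm{diag}(1,2)$. The constraint holds because $\mathcal C$ is bounded and $\kappa\sim1/\tau$. At $\tau=0$,

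$$2\dot n=1-2\alpha V,\qquad2\dot v=(2-\theta)sc.\tag{2.9}$$

By uniqueness $r,F$ are even in $\tau$ and $n,v,\kappa$ are odd. If $2\alpha V(r_h,F_h)<1$, then $F,N,A$ are therefore analytic in $r$ near $r_h$, with $N'(r_h)>0$. We then speak of a *horizon orbit*.

Every $B$-soliton is a regular orbit, and every $B$-black hole is a horizon orbit.

### 2.3. Monotone quantities

In this subsection an orbit is considered on the maximal initial interval where $n>0$.

**Lemma 2.2.** *(i) We have $n\le1$ and $\nu\ge0$. The function $\kappa$ is bounded away from the initial point, and $\kappa+n\le2$ on regular orbits.*

*(ii) We have $\dot h\le-\kappa v^2$ and $T\le h+1$.*

*(iii) If the interval has a finite right endpoint, the solution of (2.1) continues beyond it.*

*(iv) We have $h\ge0$ up to any time at which $F\in\pi\mathbb Z$. On a $B$-soliton or $B$-black hole, $h\ge0$ everywhere.*

*Proof.* Since $m\ge0$, we have $n\le1$. The rest of (i) follows from (2.5) and the initial behavior. Part (ii) follows from (2.7) and $2T\ge v^2$. These bounds give (iii). For (iv), note that $h$ is nonincreasing and $h\ge-s^2$. ∎

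**Lemma 2.3.** *Consider the orbit of a point of $\mathcal P_0$ or $\mathcal P_1$. As long as $F<\pi/2$, we have $v>nsc$. Hence $F$ and $(\tan F)/r$ increase.*

*Proof.* Let $\eta=v-nsc$. By (2.3) and (2.4),

$$\dot\eta+\gamma\eta=sc\big[(1-\theta)(1-n^2)+2\alpha V+(2+\theta)n^2s^2\big]>0,$$

where $\gamma=\kappa+n\cos2F+\theta(cv/s+nc^2-2n)$. At the center $\gamma\to2$, and at the horizon $\gamma=1/\tau+O(1)$. In both cases $\eta\,e^{\int\gamma}$ tends to $0$ at the initial point. Thus $\eta>0$. ∎

**Lemma 2.4.** *Suppose that an orbit starts with $|F|\le\pi/2$ and reaches $F=3\pi/4$. Then $\alpha<2$. If the orbit is regular, then $r^2>\alpha/8$ at that time. If moreover $b>0$, then $\alpha b^2<16$.*

*Proof.* Where $\alpha V\ge1$, (2.1) and $qV\ge s^2(1+x^2)^2$ give

$$-2\dot n\ge2\alpha T+\alpha V\ge2\alpha\sqrt{qV}\,|v|\ge2\alpha(1+x^2)|sv|.$$

Since $0<n\le1$, on any interval where $\alpha V\ge1$ we obtain

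$$\int\alpha(1+x^2)|sv|\,d\tau<1.\tag{2.10}$$

Suppose $\alpha\ge2$. The orbit starts with $|F|<\pi/4$, because $2\alpha V<1$ at a horizon. It therefore crosses $[\pi/4,3\pi/4]$. There $\alpha V\ge1$, and the integral is at least $2\sqrt2$, a contradiction.

If a regular orbit makes this crossing with $r^2\le\alpha/8$, then $\alpha V\ge1$ and $\alpha x^2\ge4$. This contradicts (2.10) again.

Finally let $b>0$ and $\alpha b^2\ge16$. Lemma 2.3 gives $x\ge b\cos F$. For $F\in[\pi/6,\pi/4]$ we get $\alpha x^2\ge8$ and $\alpha V\ge1$. The integral is then at least $4(\sqrt3-\sqrt2)>1$. ∎

**Lemma 2.5.** *Let $\alpha\le2$, and suppose that $r\ge2$ and $h\ge0$ on an interval.*

*(i) Each passage of $F$ through $[\pi/2,3\pi/4]+j\pi$, $j\in\mathbb Z$, lowers $h$ by more than $1/4$.*

*(ii) On the interval, $F$ rises by at most $4\sqrt{h_0}+5\pi$, where $h_0$ is the initial value of $h$.*

*Proof.* By (2.2), $2\kappa^2\ge2\kappa n\ge1-\alpha/r^2\ge1/2$, so $\kappa\ge1/2$. Also $q\le3/2$, so $v^2\ge\frac43(h+s^2-\frac18)$.

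During a passage $v^2\ge1/2$. By Lemma 2.2 (ii), $h$ drops by at least $\pi/(8\sqrt2)>1/4$.

While $h\ge1$ we have $v^2\ge h$, and hence $(\sqrt h)^{\cdot}\le-|v|/4$. Once $h\le1$, fewer than four passages remain. This proves (ii). ∎

The next lemma lets us prescribe $F$ at a given radius. For regular orbits we set $r_h=0$.

**Lemma 2.6.** *Let $0\le r_h<r_0$ and $\beta>0$. Put $\beta_1=\beta^2+\beta^4$ and assume $2\alpha\beta_1r_0^2<1$. There is a shooting value whose orbit is admissible up to $r_0$, with $F<\pi/2$ and $\tan F(r_0)=\beta r_0$. For $r\le r_0$ it satisfies*

$$s\le\beta r,\qquad H\le\tfrac12\beta^4r^2,\qquad T,V\le\beta_1r^2,\qquad m\le\tfrac12r_h+\alpha\beta_1r^3.\tag{2.11}$$

*Proof.* Call a shooting value *low* if its orbit is admissible up to $r_0$, with $F<\pi/2$ and $\tan F(r_0)<\beta r_0$. This is an open condition. Small values are low, by continuous dependence and Lemma 2.3.

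Let $\xi$ be the right endpoint of the initial interval of low values. By Lemma 2.3, low orbits satisfy $\tan F\le\beta r$. Hence $\xi$ is finite and is a shooting value. Its orbit satisfies $\tan F\le\beta r$ while it is admissible and $r\le r_0$.

Thus $2\alpha V\le2\alpha\beta_1r_0^2<1$. By (2.2) and Lemma 2.2 (i), $n$ is bounded below away from the initial point. By Lemma 2.3, $v>0$. So the orbit reaches $r_0$ while admissible. As $\xi$ is not low, $\tan F(r_0)=\beta r_0$.

By (2.6), $H'\le s^4/r^3\le\beta^4r$, and $H\le0$ initially. This gives (2.11). ∎

## 3. Behavior as $\alpha\to0$

In this section all orbits are regular, $C$ denotes absolute constants, and $o(1)$ is uniform with respect to the orbit. Put

$$L=\log(1/\alpha),\qquad r_1=\sqrt\alpha\,L^2,\qquad t=\log r,\qquad u=\alpha h.$$

From (2.2) and $\kappa\le2$ we have

$$n\ge1/8\quad\text{wherever }n>0\text{ and }2\alpha V\le1/2.\tag{3.1}$$

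The definition of $T$ gives

$$|sF'|\le\sqrt{T/N}.\tag{3.2}$$

We also note that $F$ changes by at most $C(1+\int|sF'|\,dr)$ on any interval.

### 3.1. Logarithmic decay of the energy

**Lemma 3.1.** *Where $r\ge r_1$, $n>0$ and $u\ge L^{-3/2}$, we have $\alpha T=(1+o(1))u$. There the function $z=1/(Nu)$ satisfies*

$$\frac{dz}{dt}=\frac{4+o(1)}{N^2}+\phi z,\qquad\phi=\frac\alpha u\Big(v^2+\frac{1-s^4}{r^2}\Big)\ge0.$$

*Proof.* Here $|\alpha T-u|\le L^{-4}$, and $\nu/n\le16$ by (3.1). Equations (2.7) and (2.4) give

$$u_t=-2\frac\nu n\,\alpha T-\phi u,\qquad\frac\nu n=\frac{2\alpha T}N+\frac{N_t}{2N}.$$

Therefore

$$(\log z)_t=\frac{4\alpha T}N+2\,\frac\nu n\,\frac{\alpha T-u}u+\phi.$$

The middle term is $O(L^{-4}/u)=O(u/L)$. Multiplying by $z$ proves the claim. ∎

**Corollary 3.2.** *Fix $\rho\in(0,1)$ and suppose $n>0$ up to radius $\rho$. Then $\alpha T\le C/L$ on $[1/L,\rho]$, $m(\rho)=o(1)$, and $2Lu(\rho)\le1+o(1)$.*

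*Proof.* Suppose $u(1/L)\ge L^{-3/2}$. As $u$ is nonincreasing, Lemma 3.1 applies on $[r_1,1/L]$. This interval has $t$-length $L/2-3\log L$, so $z(1/L)\ge(2-o(1))L$.

By (3.1) it follows that $u(1/L)\le C/L$ in every case. This bounds $\alpha T$. Since $m(1/L)\le1/(2L)$, we get $m(\rho)=o(1)$, and thus $N(\rho)=1-o(1)$.

If $u(\rho)\ge L^{-3/2}$, the same integration gives $z(\rho)\ge(2-o(1))L$, which is the last claim. Otherwise that claim is trivial. ∎

### 3.2. Averaging

**Lemma 3.3.** *Fix $0<\rho<R$. Consider a sequence of orbits with $\alpha\to0$, $n>0$ up to $\rho$, $m(\rho)\to0$ and $2Lu(\rho)\to e_0\in[0,\infty)$. Then eventually they reach $R$ with $n>0$, and*

$$2Lu(R)\to e_0\frac{\bar g(\rho)^2}{\bar g(R)^2},\qquad\frac{|F(R)-F(\rho)|}\Lambda\to\sqrt{e_0}\,\bar g(\rho)\int_\rho^R\frac{dr}{\bar g^2}.$$

*If $e_0>0$, then eventually $F'\ne0$ on $[\rho,R]$.*

*Proof.* On $[\rho,R]$, as long as $n>0$, we have $\alpha T\le u(\rho)+\alpha\to0$. Hence $m\to0$ and $N\to1$ uniformly, and the orbits reach $R$. By (2.2), $\nu n=\alpha H+m/r\to0$.

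Put $e=2Lu=2h/\Lambda^2$, $f=(F-F(\rho))/\Lambda$ and $g=\sqrt{r^2+2s^2}$. By (2.7), uniformly on $[\rho,R]$,

$$e=g^2f'^2+o(1),\qquad e'=-2rf'^2+o(1).$$

If $e_0=0$, then $e$ and $f'$ tend to $0$ and we are done. If $e_0>0$, then $e'\ge-2e/r-o(1)$ keeps $e$ bounded below. So $f'$ has one sign, which we may take positive. Thus

$$gf'=\sqrt e+o(1),\qquad e'=-2\sqrt e\,\frac rg\,f'+o(1).\tag{3.3}$$

The functions $e,f$ are uniformly Lipschitz. Along a subsequence they converge uniformly to $e_\infty,f_\infty$.

Let $\psi(r,F)$ be smooth and $\pi$-periodic in $F$, with mean $\bar\psi(r)$. Writing $\psi-\bar\psi=\partial_F\Psi$ with $\Psi$ periodic gives

$$\int_\rho^r(\psi-\bar\psi)f'\,dr=O(1/\Lambda).$$

Hence $\psi f'\rightharpoonup\bar\psi f_\infty'$ weakly-$*$. The means of $g$ and $r/g$ are $\bar g$ and $\bar g'$. Passing to the limit in (3.3),

$$\bar gf_\infty'=\sqrt{e_\infty},\qquad e_\infty'=-2e_\infty\bar g'/\bar g.$$

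These equations determine the limit and give the stated formulas. ∎

### 3.3. Proof of Theorem 1.6 (ii)

Consider a $B$-soliton with $\alpha>0$. By Lemmas 2.4 and 2.2, $\alpha<2$ and $h\ge0$.

*Step 1: $F(r)\le C(1+r/\sqrt\alpha)$ and $B\le C/\sqrt\alpha$.*

Let $\tau_j$ be the first time at which $F=j\pi$, when it exists. At $\tau_1$ we have $r^2>\alpha/8$ by Lemma 2.4, and $\alpha T\le\kappa n\le1$ by (2.2). So $\alpha h\le5$ and $\alpha T\le7$ for $\tau\ge\tau_1$.

For such $\tau$, wherever $|s|\le1/4$ we have $2\alpha V\le1/2$. There (3.1) and (3.2) give $|sF'|\le C/\sqrt\alpha$. Hence $r$ increases by at least $\sqrt\alpha/C$ between $\tau_j$ and $\tau_{j+1}$. This proves the first bound.

For the second, apply Lemma 2.5 (ii) from the first time $\tau\ge\tau_1$ at which $r\ge2$.

*Step 2: The sharp bound.*

Take a sequence of solitons with $\alpha\to0$, and fix $0<\rho<1$ and $R\ge2$. Step 1 gives $F(1/L)=o(\Lambda)$. By Corollary 3.2, (3.1) and (3.2), we get $F(\rho)\le(C\rho+o(1))\Lambda$.

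Along a subsequence, Lemma 3.3 applies with $e_0\le1$. Using Lemma 2.5 (ii) for $r\ge R$, we obtain

$$\limsup\frac{B\pi}\Lambda\le C\rho+\bar g(\rho)\int_\rho^R\frac{dr}{\bar g^2}+4\,\frac{\bar g(\rho)}{\bar g(R)}.$$

The right side tends to $K$ as $\rho\to0$ and $R\to\infty$. ∎

### 3.4. Proof of Theorem 1.6 (i)

Put $\sigma=L^{-1/2}$ and $r_*=\sqrt{\alpha/\sigma}$. Lemma 2.6, with $r_0=r_*$ and $\beta=1/r_*$, gives an orbit with $F(r_*)=\pi/4$.

*Step 1: The orbit is admissible up to $r_1$, and $u(r_1)\ge\sigma/C$.*

By (2.11), $T,V\le2r^2/r_*^4$ for $r\le r_*$, and $h(r_*)\le r_*^{-2}$. Hence $T,V\le2r_*^{-2}$ for $r\ge r_*$, as long as $n>0$. It follows that $m/r\le C\sigma$. So $n$ never vanishes, and everywhere

$$N=1-O(\sigma),\qquad\nu=O(\sigma).$$

By (3.2), $s\ge1/2$ on $[(1-1/C)r_*,r_*]$, and $F\le C(1+r/r_*)$.

Integrate (2.6) up to a radius in $[r_*,r_1]$ that lies in the admissible part. The source term contributes at least $r_*^{-2}/C$. The two losses are

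$$\int v^2dt=\int nv\,dF\le\frac{CL^2}{r_*},\qquad2\int\frac\nu nT\,dt\le\frac{C\sigma\log L}{r_*^2}.$$

Both are $o(r_*^{-2})$. Thus $T\ge H\ge r_*^{-2}/C$, so $v$ cannot vanish on $[r_*,r_1]$. This proves the claim.

*Step 2: For fixed $\rho\in(0,1)$ the orbit is admissible up to $\rho$, and $2Lu(\rho)\ge e^{-C\rho}-o(1)$.*

Work on the maximal subinterval of $[r_1,\rho]$, starting at $r_1$, on which $u\ge L^{-3/2}$. There $\alpha T=(1+o(1))u>0$, so the orbit is admissible.

The second term of $\phi$ has integral at most $L^{3/2}\alpha/r_1^2=o(1)$. For the first term,

$$\frac{\alpha v^2}u\,dt=\frac{\alpha nv}u\,dF\le2\sqrt{\alpha/u}\;dF.$$

The function $u^{-1/2}$ is nondecreasing, and $1-\frac\pi2|\sin F|$ has a bounded primitive. The second mean value theorem and (3.2) therefore give

$$\int\sqrt{\alpha/u}\;dF\le\frac\pi2\int\sqrt{\alpha/u}\;|s|\,dF+C\sqrt\alpha\,L^{3/4}\le C\rho+o(1).$$

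Thus $\int\phi\,dt\le C\rho+o(1)$. The interval has $t$-length at most $L/2$, and $z(r_1)\le C/\sigma=o(L)$. Lemma 3.1 now yields

$$z\le(2e^{C\rho}+o(1))L.$$

In particular $u$ stays far above $L^{-3/2}$. So the interval extends to $\rho$, and the claim follows.

*Step 3: Conclusion.*

By Corollary 3.2, Lemma 3.3 applies along subsequences with $e_0\in[e^{-C\rho},1]$. So the orbit is admissible up to any fixed $R$, and

$$\liminf\frac\omega\Lambda\ge e^{-C\rho/2}\,\bar g(\rho)\int_\rho^R\frac{dr}{\bar g^2}.$$

Let $\rho\to0$ and $R\to\infty$. ∎

## 4. Compactness

**Proposition 4.1.** *For every $B$-black hole, and for every point of $\mathcal O_1\subset\mathcal P_1$, we have $\alpha<2$ and $r_h<2$.*

*Proof.* Lemma 2.4 gives $\alpha<2$. If $r_h\ge2$, then $h\le1/8$ initially. The orbit crosses $[\pi/2,3\pi/4]$ with $h\ge0$, which contradicts Lemma 2.5 (i). ∎

**Proposition 4.2.** *Let $\delta>0$. The set $\mathcal O_1\cap\{\alpha\ge\delta\}$ is relatively compact in $\mathcal P_0$, and $\mathcal O_1\cap\{r_h\ge\delta\}$ is relatively compact in $\mathcal P_1$. On all of $\mathcal O_1\subset\mathcal P_0$, the value $b$ is bounded away from $0$.*

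*Proof.* Lemma 2.4 and Proposition 4.1 bound the parameters from above. We exclude the remaining degenerations for a sequence in $\mathcal O_1$.

*Step 1: The shooting value does not tend to $0$.*

Otherwise the orbits converge on $\{r\le3\}$ to Minkowski or Schwarzschild space with $F\equiv0$. So the radius $r_*$ at which $F=\pi/4$ exceeds $2$.

Lemma 2.3 gives $s\le r/r_*$ for $r\le r_*$. Then (2.6) gives $h(r_*)\le r_*^{-2}<1/4$. Since $h\ge0$ until $F=\pi$, this contradicts Lemma 2.5 (i).

*Step 2: $F_h$ does not tend to $\pi/2$.*

Otherwise the initial value of $h$ tends to $-1$, contrary to Lemma 2.2 (iv).

*Step 3: $2\alpha V(r_h,F_h)$ does not tend to $1$.*

Otherwise pass to a limit with $0<F_h<\pi/2$ and $2\alpha V=1$. The local solution of Section 2.2 b) still exists. By (2.9), $r-r_h=O(\tau^3)$, while $F-F_h$ is asymptotic to a positive multiple of $\tau^2$.

Hence $2\alpha V>1$ and $\dot n<0$ for small $\tau>0$. So $n<0$ at some time when $F<\pi/2$. By continuous dependence, nearby orbits have $\omega<\pi/2$, a contradiction. ∎

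**Proposition 4.3.** *Let $(\alpha,b)\in\mathcal O_B$. For every sufficiently small $r_h>0$ there is $F_h$ with $(\alpha,r_h,F_h)\in\mathcal O_B$.*

*Proof.* Choose $\delta>0$ so that $(\alpha,b')\in\mathcal O_B$ for $|b'-b|<\delta$. Choose $r_0$ so small that Lemma 2.6 applies with $\beta=b$, and that the regular orbits with $0\le b'\le b$ satisfy

$$\big|r_0^{-1}\tan F(r_0)-b'\big|<\delta.$$

Let $r_h\to0$ along any sequence, and take the horizon orbits given by Lemma 2.6. By (2.11), a subsequence converges locally on $(0,r_0]$ to a solution of $(*)_\alpha$. For this solution $X,Y,\mu$ are nonnegative and bounded. By Lemma 2.3, $X$ has a limit $b'\in[0,b]$ as $r\to0$.

By (2.8), $Z=Y-X$ satisfies $rZ'=-\lambda Z+O(r^2)$ with $\lambda\ge1$. Since $Z$ is bounded, $Z=O(r^2)$. The equation for $\mu$ then gives $\mu\to\frac\alpha2(b'^2+b'^4)$. By Lemma 2.1, the limit solution is the regular orbit with value $b'$.

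Since $\tan F(r_0)=br_0$, we have $|b'-b|<\delta$. So this orbit passes $B\pi$ while admissible. By continuous dependence from $r_0$ on, so do the approximating horizon orbits. The sequence was arbitrary, and the claim follows. ∎

## 5. Application to solitons and black holes

### 5.1. Proof of Theorem 1.1

Let $\mathcal O_B(\alpha)=\{b:(\alpha,b)\in\mathcal O_B\}$ and

$$\alpha_B=\sup\{a>0:\mathcal O_B(\alpha)\ne\emptyset\text{ for all }\alpha\in(0,a)\}.$$

Theorem 1.6 (i) gives $\alpha_B>0$. Lemma 2.4 gives $\alpha_B\le2$ and $\bar\alpha_B\le2$.

(i) For $0<\alpha<\alpha_B$, the set $\mathcal O_B(\alpha)$ is nonempty and open. By Proposition 4.2 it is relatively compact in $(0,\infty)$. Its infimum $b_-$ and supremum $b_+$ are thus distinct boundary points. By Theorem 1.5, both give monotone $B$-solitons.

(ii) Since $\mathcal O_B$ is open, $\mathcal O_B(\alpha_B)$ is empty. By Proposition 4.2, points of $\mathcal O_B$ with $\alpha\uparrow\alpha_B$ accumulate at some $(\alpha_B,b)\in\mathcal P_0$. This is a boundary point, so Theorem 1.5 applies. In particular $\alpha_B\le\bar\alpha_B$.

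(iii) Theorem 1.6 (ii) gives $\bar\alpha_B\le C/B^2\to0$ and $B\pi\le(K+o(1))\Lambda(\bar\alpha_B)$. Since $\mathcal O_B(\alpha_B)=\emptyset$, Theorem 1.6 (i) gives $B\pi\ge(K-o(1))\Lambda(\alpha_B)$.

The function $\Lambda$ is decreasing for small $\alpha$. Hence both $\alpha=\alpha_B$ and $\alpha=\bar\alpha_B$ satisfy

$$\alpha\log(1/\alpha)\sim\frac{K^2}{\pi^2B^2}.$$

It follows that $\log(1/\alpha)\sim2\log B$, and so $\alpha B^2\log B\to K^2/(2\pi^2)=4\Gamma^2/\pi^4$. ∎

### 5.2. Proof of Theorem 1.2

Nonexistence is Proposition 4.1. Fix $0<\alpha<\alpha_B$. Let $r_B(\alpha)$ be the supremum of all $\rho$ such that

$$\{F_h:(\alpha,r_h,F_h)\in\mathcal O_B\}\ne\emptyset\quad\text{for every }r_h\in(0,\rho).$$

Propositions 4.3 and 4.1 give $0<r_B(\alpha)\le2$.

For $0<r_h<r_B(\alpha)$, the infimum and supremum of this open set are distinct. By Proposition 4.2 they give boundary points of $\mathcal O_B$ in $\mathcal P_1$. Theorem 1.5 then provides two black holes.

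At $r_h=r_B(\alpha)$ the set is empty, by openness. Proposition 4.2 provides a boundary point with this radius, and hence one black hole. ∎

### 5.3. Proof of Theorem 1.3

We take the solitons with shooting values $b_-$ and $b_+$ from Section 5.1.

Put $\varrho=br$, $\epsilon=b^{-2}$ and $\sigma=\alpha b^2$. Then

$$\hat T:=\frac T{b^2}=\tfrac12\Big(\epsilon+\frac{2s^2}{\varrho^2}\Big)v^2,\qquad\hat V:=\frac V{b^2}=\epsilon s^2+\frac{s^4}{2\varrho^2},\qquad\theta=\frac{2s^2}{\epsilon\varrho^2+2s^2}.$$

In the rescaled form of (2.8), the coefficient $1+2X^2$ becomes $\epsilon+2X^2$, with $X(0)=1$. By Lemma 2.1 and (2.3), the orbit therefore depends continuously on $\epsilon,\sigma\ge0$ as long as $0<F<\pi$.

For $\epsilon=0$, the function $w=\cos F$ solves

$$\ddot w=(2n-\kappa)\dot w-w(1-w^2),\qquad\dot\kappa=1-\kappa^2+\frac{2\sigma\dot w^2}{\varrho^2},$$

$$2\dot n=1-n^2-\frac{\sigma\big(2\dot w^2+(1-w^2)^2\big)}{\varrho^2}.$$

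For $\sigma>0$ these are the Einstein–Yang–Mills equations in the radial variable $\varrho/\sqrt\sigma=r/\sqrt\alpha$. The bounds of Lemma 2.2 (i) persist in the limit. There are three alternatives:

- (a) $\dot w$ or $n$ vanishes while $w>-1$;
- (b) $w$ reaches $-1$ in finite time, with $n>0>\dot w$ before that time;
- (c) $n>0>\dot w$ and $w>-1$ for all $\tau$.

*Step 1: Nearby orbits with $\epsilon>0$ have $\omega<\pi$ in case (a), and $\omega>\pi$ in case (b).*

In case (a) the vanishing quantity changes sign, exactly as in Step 1 of Section 6.

In case (b), uniqueness gives $\dot w<0$ at the hitting time. So $\hat H=\hat T-\hat V$ has a positive limit there. Start a nearby orbit at the time when the limit orbit has $F=\pi-\delta$.

Until $F=\pi$ we have $\hat V\le\epsilon+O(\delta^4)$. By (2.6), $\dot{\hat H}\ge-4(\hat H+\hat V)$. So, for small $\delta$ and $\epsilon$, $\hat H$ stays above a fixed positive constant for one unit of time, or until $F=\pi$.

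Then (2.2) gives $n\ge1/4$, and the formula for $\hat T$ gives $v\ge1$. Hence $F$ passes $\pi$ while admissible.

*Step 2: Proof of (i).*

For $\epsilon=\sigma=0$ we have $n=\kappa=1$, and $\hat H$ increases from $0$. So $|\dot w|/\varrho$ is eventually bounded below, and (b) holds. By Step 1 there are $b_1,\sigma_1>0$ such that $\omega>\pi$ whenever $b\ge b_1$ and $\alpha b^2\le\sigma_1$.

For small $\alpha$ it follows that $b_-\le b_1$ and $\sigma_1\le\alpha b_+^2<16$. By Proposition 4.2, $(\alpha,b_-)$ accumulates at a boundary point of $\mathcal O_1$ with $\alpha=0$. Theorem 1.5 gives (i).

*Step 3: Proof of (ii).*

Along a subsequence, $\alpha b_+^2\to\sigma>0$ and $\epsilon\to0$. Since $\omega(\alpha,b_+)=\pi$, Step 1 excludes (a) and (b). So (c) holds.

As $w$ is monotone and $|\ddot w|\le2|\dot w|+1$, we have $\dot w\to0$. Consequently $\kappa\to1$, and $w$ tends to $0$ or $-1$.

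If $w\to0$, then $\zeta=-\dot w/w>0$ satisfies $\dot\zeta\ge\zeta^2-(1+o(1))\zeta+1-o(1)$ and blows up in finite time. Hence $w\to-1$ and $n\to1$.

Now $\zeta=-\dot w/(1+w)$ is positive and global, and

$$\dot\zeta=\zeta^2+(1+o(1))\zeta-2+o(1).$$

This forces $\zeta\to1$. So $1+w$ and $\dot w$ are $O(\varrho^{-3/4})$, and the solution is asymptotically flat with finite mass. ∎

## 6. Proof of Theorem 1.5

Near the initial point, the positivity of $n$ and $v$ is stable under small changes of $p$, by Section 2.2. Continuous dependence then shows that $\mathcal O_B$ is open.

Let $p_k\in\mathcal O_B$ converge to $p\notin\mathcal O_B$, so that $\omega(p)\le B\pi$. Let $\tau^*$ be the end of the admissible part of the orbit of $p$.

*Step 1: $\tau^*=\infty$.*

Suppose not. By Lemma 2.2 (iii) the solution continues beyond $\tau^*$, and $v$ or $n$ vanishes there.

Assume $v(\tau^*)=0$. Then $F(\tau^*)\notin\frac\pi2\mathbb Z$, since otherwise uniqueness would make $F$ constant. So $\dot v(\tau^*)\ne0$ and $F(\tau^*)<B\pi$.

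Assume instead $n(\tau^*)=0<v(\tau^*)$. Then (2.2) gives $2\alpha V=1+2\alpha T$. So $\alpha>0$ and $s\ne0$, and again $F(\tau^*)<B\pi$. By (2.4), $\dot n(\tau^*)=-2\alpha T<0$.

In either case $v$ or $n$ becomes negative while $F<B\pi$. The same then holds for $p_k$ with $k$ large, a contradiction.

*Step 2: $F\to j\pi$ for some $1\le j\le B$.*

The function $F$ increases to a limit $F_\infty\le B\pi$. For each fixed $\tau$ and large $k$, the orbit of $p_k$ reaches $B\pi$ later than $\tau$. By Lemma 2.2 (iv), the orbit of $p$ therefore has $h\ge0$ for all $\tau$.

So $h$ converges, and by (2.7) so does $T$. Since $\liminf v=0$ and $q$ is bounded for large $\tau$, we have $T\to0$. As $\kappa$ is bounded, the last equation in (2.1) forces $\sin2F_\infty=0$.

If $\cos F_\infty=0$, then $h\to-1$, which is impossible. Hence $F_\infty=j\pi$.

*Step 3: The solution is asymptotically flat.*

Since $T,V\to0$, (2.1) gives $n\to1$, $\kappa\to1$ and $r\to\infty$. Put $y=j\pi-F>0$. By (2.3),

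$$\ddot y=-(1+o(1))\dot y+(2+o(1))y.$$

The function $\zeta=-\dot y/y$ is positive and global, and

$$\dot\zeta=\zeta^2-(1+o(1))\zeta-2+o(1).$$

Hence $\zeta\to2$; otherwise it would become negative or blow up. Thus $y,\dot y=O(r^{-3/2})$ and $T,V=O(r^{-3})$. So $m$ and $\log A$ have finite limits, and we normalize $A(\infty)=1$.

*Step 4: $j=B$.*

We have $h\to0$ and $r\to\infty$. Choose a time at which $h<1/4$ and $r>2$. For large $k$, the orbit of $p_k$ satisfies these two inequalities and $F<j\pi$ at that time. Its coupling is less than $2$, by Lemma 2.4.

If $j<B$, this orbit later crosses $[\pi/2,3\pi/4]+j\pi$ with $h\ge0$. This contradicts Lemma 2.5 (i). Hence $j=B$, and the proof is complete. ∎
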